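\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ei}{\mathcal E}
\newcommand{\Ui}{\mathcal U}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ci}{\mathcal C}
\newcommand{\Wcat}{\mathcal W_{\rm cat}}
\newcommand{\Wbar}{\overline{\mathcal W}_{\rm cat}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm d}

\begin{document}
\title{Universality of catalytic Wright-Fisher diffusions\\ under renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Fleischmann and Swart found the limit of iterated renormalization transformations on catalytic Wright-Fisher diffusions, for Lipschitz catalyzing functions and migration constants satisfying a ratio condition. We prove that these diffusions attract general diffusion matrices on the unit square. The matrices may be nondiagonal, all entries may depend on both coordinates, and the migration constants need only satisfy the clustering condition $\sum_k1/c_k=\infty$. We identify the limits in the two extreme migration regimes and deduce the conjectured absence of fixed shapes. We also disprove the general convergence conjecture of Fleischmann and Swart: the orbit of a generic continuous catalyzing function has no limit. For geometrically decreasing migration constants and monotone catalyzing functions, we give the exact condition for attraction, which involves a tower of exponentials.
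\end{abstract}

{\footnotesize\tableofcontents}

\bigskip\noindent{\bf\Large Part I}

\section{Introduction and main result}

In a system of linearly interacting diffusions on the hierarchical group, the mean-field description of block averages assigns a diffusion matrix to each scale \cite{DG93}. Successive matrices are related by a nonlinear averaging map, the renormalization transformation. One speaks of universality if the iterates of this map forget the matrix from which they started. We study this question on $Q:=[0,1]^2$.

Let $M^2_+$ be the set of symmetric nonnegative definite $2\times2$ matrices, and write $M:N:=\sum_{ij}M_{ij}N_{ij}$. For continuous $w:Q\to M^2_+$, $c>0$, and $x\in Q$, consider the operator
\[
A^{c,w}_xf(y):=c\,(x-y)\cdot\nabla f(y)+w(y):\nabla^2f(y).
\]
The renormalized matrix $F_cw(x)$ is the mean of $w$ under the invariant law of $A^{c,w}_x$. A \emph{renormalization class} \cite[Definition~1.1]{FS} is a set of such $w$, closed under positive multiples and under all $F_c$, for which the martingale problems are well-posed and have unique invariant laws. Given migration constants $c_k>0$ $(k\ge0)$, put
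\[
F^{(n)}:=F_{c_{n-1}}\circ\cdots\circ F_{c_0},\qquad s_n:=\sum_{k=0}^{n-1}\frac1{c_k},\qquad
\ga_n:=\frac{s_{n+1}}{s_n}-1=\frac1{s_nc_n}\quad(n\geq1).
\]
\emph{Throughout the paper we assume that $s_n\to\infty$.}

Let $h(t):=t(1-t)$ and $h_i(x):=h(x_i)$. The catalytic Wright-Fisher matrices are
\[
w^{\alpha,p}(x):=\begin{pmatrix}\alpha h(x_1)&0\\0&p(x_1)h(x_2)\end{pmatrix}\qquad(\alpha>0,\ p\geq0).
\]
Fleischmann and Swart \cite{FS} showed that those with Lipschitz $p$ form a renormalization class $\Wcat$, and those with continuous $p$ a renormalization class $\Wbar$. Moreover,
\begin{equation}\label{FU}
(1+\ga)F_{1/\ga}w^{1,p}=w^{1,\Ui_\ga p}
\end{equation}
for an operator $\Ui_\ga$ recalled in (\ref{Udef}). Their main theorem says that $s_nF^{(n)}w$ converges if $w\in\Wcat$ and $\ga_n$ has a finite limit.

For general $w$, well-posedness is not known to survive renormalization. To avoid assuming it, we keep track of all invariant laws at once.

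\begin{definition}\label{graph}{\bf(Renormalization of diffusion graphs)}
A \emph{diffusion graph} is a compact set $\Ei\subset Q\times M^2_+$ that projects onto $Q$, such that $M_{ii}=0$ whenever $(y,M)\in\Ei$ and $y_i\in\{0,1\}$. We let $F_c\Ei$ be the set of all pairs $(x,E[M])$, where $x\in Q$ and $(y,M)$ is an $\Ei$-valued random variable satisfying
\begin{equation}\label{stat}
c\,E\big[(y-x)\cdot\nabla f(y)\big]=E\big[M:\nabla^2f(y)\big]\qquad(f\in\Ci^2(Q)).
\end{equation}
The \emph{orbit} of $w$ is given by $\Ei_0:=\{(x,w(x)):x\in Q\}$ and $\Ei_{n+1}:=F_{c_n}\Ei_n$.
\end{definition}

By Lemma~\ref{step} below, $F_c\Ei$ is again a diffusion graph. If $w$ lies in a renormalization class, then $\Ei_n$ contains the graph of $F^{(n)}w$, since invariant laws satisfy (\ref{stat}).

\begin{definition}\label{reg}{\bf(Regular diffusion matrices)}
Let $w:Q\to M^2_+$ be continuous. Assume that $w_{11}(x)=0$ if and only if $x_1\in\{0,1\}$, and that $w_{22}(x)=0$ if $x_2\in\{0,1\}$. Call a vertical side of $Q$ \emph{inert} if $w_{22}$ vanishes on it, and \emph{active} if $w_{22}>0$ on it except at the corners. If each vertical side is inert or active, then $w$ has \emph{type} $(l,r)$, where $l$ and $r$ are the indicators that the left and the right side are active. Such a $w$ is \emph{regular} if at least one of the following holds.
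\begin{itemize}
\item[(A)] One has $w_{12}^2\le\rho\,w_{11}w_{22}$ for some $\rho<1$, and $w_{22}/w_{11}$ is bounded near each inert side.
\item[(B)] Each $w(x)$ is diagonal or positive definite, $w_{11}\geq\alpha h_1$ for some $\alpha>0$, and the function $x_1\mapsto\max_{x_2}w_{22}(x_1,x_2)/h(x_1)$ is integrable near each inert side.
\end{itemize}
\end{definition}

Matrices in $\Wcat$ satisfy both conditions, and we write $\Wcat^{l,r}$ for those of type $(l,r)$. The integrability in (B) holds for every H\"older continuous $w$.

Define functions on $[0,1]$, depending only on the migration constants, by
\[
p_1(x):=x,\qquad p_{n+1}:=\Ui_{\ga_n}p_n,
\]
and set $p^{0,0}_n:=0$, $p^{1,1}_n:=1$, $p_n^{0,1}:=p_n$, and $p^{1,0}_n(x):=p_n(1-x)$.

\begin{theorem}\label{main}{\bf(Main result)}

\noindent{\bf(a)} If $w$ is regular of type $(l,r)$, then
\begin{equation}\label{univ}
\lim_{n\to\infty}\ \sup_{(x,M)\in\Ei_n}\big|s_nM-w^{1,p^{l,r}_n}(x)\big|=0.
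\end{equation}
In particular, if $w$ belongs to any renormalization class, then $s_nF^{(n)}w-w^{1,p^{l,r}_n}\to0$ uniformly.

\smallskip\noindent{\bf(b)} If $\ga_n\to\ga^*\in[0,\infty]$, then $p_n$ converges uniformly to a function $p^*_{\ga^*}$ that depends only on $\ga^*$. For $\ga^*<\infty$ this is the limit found in \cite{FS}. At the two ends of the range,
\[
p^*_0(x)=\frac{9x}{(2+x)^2},\qquad p^*_\infty(x)=\frac{\kappa^*x}{1+(\kappa^*-1)x},
\]
where $\kappa^*$ is the unique solution in $[1,\infty)$ of
\begin{equation}\label{kappa}
\kappa=1+\min_{\substack{\phi\in\Ci^1[0,1]\\ \phi(0)=1,\ \phi(1)=0}}\int_0^1\Big(\frac{\phi'(y)^2}2+\frac{\kappa\,\phi(y)^2}{(1-y)(1+(\kappa-1)y)}\Big)\di y.
\end{equation}
Moreover, $\Ui_\ga p^*_\infty\to p^*_\infty$ uniformly as $\ga\to\infty$.

\smallskip\noindent{\bf(c)} The map $\ga\mapsto p^*_\ga$ is continuous on $[0,\infty]$ and not constant. There are migration constants for which $p_n$ has no limit. The class $\Wcat^{0,1}$ has no fixed shape, that is, no ray $\{\lambda w:\lambda>0\}$ that every $F_c$ maps into itself.
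\end{theorem}

Conjecture~2.7 of \cite{FS} states that $s_nF^{(n)}w$ converges for every $w$ in every renormalization class on a compact set, provided that $\ga_n\to\ga^*\in[0,\infty]$. Theorem~\ref{main} proves this for regular $w$. Part~(a) of the next theorem shows that the unrestricted conjecture is false for every $\ga^*$.

Let $\mathcal X$ be the complete metric space of continuous $p:[0,1]\to[0,1]$ with $p(0)=0$ and $p(1)=1$, under the supremum distance.

\begin{theorem}\label{fail}{\bf(Limits of universality)} Fix the migration constants.

\smallskip\noindent{\bf(a)} For all $p$ in a dense $G_\de$ subset of $\mathcal X$, the sequence $s_nF^{(n)}w^{1,p}(x)$ converges at no $x\in(0,1)^2$.

\smallskip\noindent{\bf(b)} Assume that $\ga_n\to\ga^*\in(0,\infty)$ and that $p\in\mathcal X$ is nondecreasing. Put $t_0:=1$ and $t_{n+1}:=e^{-1/t_n}$. Then $s_nF^{(n)}w^{1,p}\to w^{1,p^*_{\ga^*}}$ (uniformly, or equivalently pointwise) if and only if
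\[
s_n\,p(t_n)\longrightarrow0.
\]

\noindent{\bf(c)} There is a smooth $g$, positive on $(0,1)$ and zero at $0$ and $1$, such that (\ref{univ}) fails for the matrix $w(x)={\rm diag}(g(x_1),x_1h(x_2))$ of type $(0,1)$.

\smallskip\noindent{\bf(d)} Formula (\ref{univ}) fails for the matrix of type $(1,1)$ with $w_{ii}=h_i$ and $w_{12}(x)=x_1\wedge x_2-x_1x_2$.
\end{theorem}

Thus the boundary conditions in (A) and (B) cannot be dropped, by parts (c) and (a), respectively. The matrix in part (d) satisfies (A) with $\rho=1$, and violates (B) only on the diagonal $x_1=x_2$.

\medskip\noindent{\bf Outline} Part~I continues with earlier results and the steps of the proof (Section~\ref{back}), followed by a discussion (Section~\ref{disc}). The proofs occupy Part~II.

\medskip\noindent{\bf Notation} We write $\|\cdot\|$ for the supremum norm and $\langle\mu,f\rangle:=\int f\di\mu$. The letter $C$ denotes finite constants that may change from line to line. They never depend on the level $n$, on the point in $Q$, or on the parameter $\de$ used below. Terms $o(1)$ tend to zero uniformly in space as the level tends to infinity, with $\de$ fixed.

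\section{Renormalization on the unit square}\label{back}

\subsection{Previous rigorous results}

Universality was proved on the unit interval by Baillon, Cl\'ement, Greven, and den Hollander \cite{BCGH}. It was extended to the simplex in \cite{DGV} and to isotropic diffusions in \cite{HS}, in dimensions $d\ge2$ under the assumption that the iterates are well-defined. In these settings there are enough functions that are harmonic on all scales to determine the limit. This is not so if a vertical side of $Q$ is inert. Two-type branching diffusions on the quadrant were studied in \cite{DGHSS}. The function $p^*_0$ first arose, as the solution of a boundary value problem, in the work of Greven, Klenke, and Wakolbinger \cite{GKW}.

The closest earlier work is \cite{FS}, from which we need the following. Let $\mathbf y$ be the stationary diffusion on $[0,1]$ with generator $\ga^{-1}(x-y)\partial_y+h(y)\partial_y^2$. Its marginal $\pi^\ga_x$ is the beta law with parameters $x/\ga$ and $(1-x)/\ga$, which is $\de_x$ if $x\in\{0,1\}$. Let $T$ be an independent exponential time with mean $\ga/2$. For bounded measurable $f\ge0$,
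\begin{equation}\label{Udef}
\Ui_\ga f(x):=\big(1+\tfrac1\ga\big)E\Big[1-\exp\Big(-2\int_0^Tf(\mathbf y_{-t})\di t\Big)\Big].
\end{equation}
It is immediate that $\Ui_\ga$ is monotone and subadditive, and that
\begin{equation}\label{Uelem}
\Ui_\ga f(x)\le(1+\ga)\langle\pi^\ga_x,f\rangle,\qquad\Ui_\ga\eps=\frac{(1+\ga)\eps}{1+\ga\eps}\quad\text{for constants }\eps\geq0.
\end{equation}

\begin{theorem}\label{FSthm}{\bf\cite{FS} (The catalytic class)}

\noindent{\bf(a)} {\rm(Proposition 5.9, Corollary 5.10.)} $\Wbar$ is a renormalization class on which (\ref{FU}) holds. The map $(\ga,p)\mapsto\Ui_\ga p$ is continuous from $(0,\infty)\times\Ci_+[0,1]$ to $\Ci_+[0,1]$.

\noindent{\bf(b)} {\rm(Theorem 1.4, Proposition 3.5.)} Let $\ga'_k>0$, $\sum_k\ga'_k=\infty$, and $\ga'_k\to\ga^*<\infty$. If $p\geq0$ is Lipschitz with $p(0)=0<p(1)$, then $\Ui_{\ga'_n}\cdots\Ui_{\ga'_1}p$ converges uniformly. The limit $p^*_{\ga^*}$ is the unique function of the same kind that solves $\Ui_{\ga^*}p=p$ if $\ga^*>0$, and $\frac12hp''+p(1-p)=0$ if $\ga^*=0$.

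\noindent{\bf(c)} {\rm(Lemma 7.5.)} Let $\sigma_0:=0$ and let $\sigma_1<\sigma_2<\cdots$ be an independent Poisson process of rate $2$. If $0\le p\le1$, then $1-\Ui_\ga p(x)=E\prod_{i:\,\sigma_i<T}(1-p(\mathbf y_{-\sigma_i}))$.
\end{theorem}

The proof of Theorem~\ref{main}(a) does not use part (b) of this theorem.

\subsection{The interaction chain}\label{chain}

The pairs consisting of a point $x$ and a law on $\Ei_k$ that satisfies (\ref{stat}) with $c=c_k$ form a compact metrizable space, which is mapped continuously onto $\Ei_{k+1}$. Such a map has a Borel right inverse. Fixing one, we obtain a probability kernel from $\Ei_{k+1}$ to $\Ei_k$. Let $I_n,I_{n-1},\dots,I_0$, with $I_k\in\Ei_k$, be the Markov chain with these kernels. This is our version of the interaction chain of \cite{DG93}.

We use the same letter for a point of $\Ei_k$ and for its position in $Q$, and we view functions on $Q$ as functions on $\Ei_k$. For $k\ge1$, let
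\[
w_k=\begin{pmatrix}a_k&b_k\\b_k&v_k\end{pmatrix}
\]
be the function on $\Ei_k$ that returns $s_k$ times the matrix component. In a renormalization class one may simply take $\Ei_k=Q$ and $w_k=s_kF^{(k)}w$. Writing $E_x$ for expectation over $y=I_k$ given $I_{k+1}=x$, we have, for $k\geq1$,
\begin{equation}\label{resc}
E_x[(y-x)\cdot\nabla f(y)]=\ga_kE_x[w_k:\nabla^2f],\qquad w_{k+1}(x)=(1+\ga_k)E_x[w_k].
\end{equation}

The argument of \cite{BCGH} shows that $a_n\to h_1$, and that $v_n\to h_2$ for type $(1,1)$. The remaining work is contained in three propositions.

\begin{proposition}\label{hopf}{\bf(Vanishing entries)}
If $w$ is regular, then $b_n\to0$ uniformly. If moreover $w$ has type $(0,0)$, then $v_n\to0$ uniformly.
\end{proposition}

For $L\geq1$, let $\Pc_L$ be the set of $p\in\Ci^2[0,1]$ with $p(0)=0$, $x\le p(x)\le1$, and $\|p'\|,\|p''\|\le L$.

\begin{proposition}\label{smooth}{\bf(Uniform smoothness)}
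For all $n\geq1$, one has $p_n\in\Pc_{2000}$ and $p_n(x)\le1-(1-x)^{12}$.
\end{proposition}

\begin{proposition}\label{comp}{\bf(Comparison with the catalytic orbit)}
If $w$ is regular of type $(0,1)$, then $v_n-p_n(x_1)h_2\to0$ uniformly.
\end{proposition}

The branching process used in \cite{FS} is not available for general $w$, so we work directly with (\ref{resc}). For Propositions~\ref{hopf} and \ref{comp}, we take the smallest $\beta$ such that the quantity in question is at most $\beta h_1+o(1)$, and show that a positive $\beta$ could be lowered. In the first case the gain comes from an exponential barrier, as in Hopf's maximum principle \cite[Section~3.2]{GT}. In the second it comes from a Poisson equation for the catalytic diffusion, as in the generator approach to Stein's method \cite{Bar}. Relaxed equilibrium equations like (\ref{stat}) are familiar from stochastic control \cite{Sto}.

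\section{Discussion, open problems}\label{disc}

\subsection{Discussion}

Our results answer several questions from \cite[Section~4.2]{FS}. Attraction of general matrices was suggested there by simulations. The regime $\ga^*=\infty$, the dependence of $p^*_\ga$ on $\ga$, and the absence of fixed shapes were left open. (Numerically, $\kappa^*\approx2.09$, while $p^*_0$ has slope $9/4$ at zero. We do not use this numerical value.)

Two expectations stated there need to be adjusted. First, an infinite slope of the catalyzing function does not by itself change the limit, since condition (B) covers $p=\sqrt h$. By Theorem~\ref{fail}(b), for $0<\ga^*<\infty$ even the reciprocal of any fixed iterate of the logarithm of $1/x$ tends to zero fast enough. Second, the Wright-Fisher catalyst cannot be replaced by an arbitrary Lipschitz $g$ that is positive on $(0,1)$, by Theorem~\ref{fail}(c). It can be replaced if $g\geq\alpha h$, or if $p/g$ is bounded near the endpoints where $p$ vanishes.

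\subsection{Open problems}

Conditions (A) and (B) are sufficient but not necessary, and we have an exact criterion only in the setting of Theorem~\ref{fail}(b). We do not know whether the bound on $w_{12}$ in (A) can be replaced by positive definiteness in the open square, or whether $p^*_\ga$ is monotone in $\ga$. Matrices for which $w_{11}$ vanishes on a horizontal side, such as the mutually catalytic ones, are not treated here.

\bigskip\noindent{\bf\Large Part II}

\medskip\noindent{\bf Outline of Part II} Section~\ref{est} contains estimates for the interaction chain. Proposition~\ref{hopf} is proved in Section~\ref{hopfsec}. Section~\ref{catsec} studies $\Ui_\ga$ and proves Proposition~\ref{smooth}, and Section~\ref{compsec} proves Proposition~\ref{comp}. Theorems~\ref{main} and \ref{fail} follow in Section~\ref{final}.

\section{Estimates for the interaction chain}\label{est}

\subsection{Basic facts}

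\begin{lemma}\label{step}{\bf(A single step)}
If $\Ei$ is a diffusion graph, then so is $F_c\Ei$. If $(y,M)$ satisfies (\ref{stat}), then $y$ has mean $x$ and covariance matrix $E[M]/c$. Moreover, for $f\in\Ci^2(Q)$ and integrable Borel $g\geq0$ on $[0,1]$,
\begin{align}
E[f(y)]-f(x)&=\frac1c\int_0^1t\,E\big[M:\nabla^2f(x+t(y-x))\big]\di t,\label{ito}\\
E[M_{11}g(y_1)]&=c\,E\Big[(y_1-x_1)\int_{x_1}^{y_1}g\Big]\le c\,h(x_1)\int_0^1g.\label{dens}
\end{align}
\end{lemma}

\begin{proof}
Linear and quadratic test functions give the moments. For (\ref{ito}), use the test function $\tilde f(y):=\int_0^1t^{-1}(f(x+t(y-x))-f(x))\di t$, which satisfies $(y-x)\cdot\nabla\tilde f(y)=f(y)-f(x)$. The equality in (\ref{dens}) is (\ref{stat}) for a function of $y_1$ if $g$ is continuous, and it extends by a monotone class argument. Since $E[y_1]=x_1$, we may replace $\int_{x_1}^{y_1}$ by $\int_0^{y_1}$. The inequality then follows from
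\begin{equation}\label{plus}
E[(y_1-x_1)^+]\le E[y_1(1-x_1)]=h(x_1).
\end{equation}

Clearly $F_c\Ei$ is compact. If $x_i\in\{0,1\}$, then $y_i=x_i$ a.s., so $E[M_{ii}]=0$. It remains to solve (\ref{stat}) for each $x\in Q$. The functions $(y,M)\mapsto c(x-y)\cdot\nabla f(y)+M:\nabla^2f(y)$ form a linear subspace of $\Ci(\Ei)$. If $y$ maximizes $f$ over $Q$, both terms are nonpositive, because the $i$-th row and column of $M$ vanish when $y_i\in\{0,1\}$. So the subspace does not meet the open cone of strictly positive functions. By the Hahn-Banach theorem, a probability measure on $\Ei$ annihilates it.
\end{proof}

In the next two lemmas $w$ has a type, but need not be regular. The first of them adapts the argument of \cite{BCGH}.

\begin{lemma}\label{cov}{\bf(Covariances)}
One has $a_n\leq h_1$, $|b_n|\le h_1$, $v_n\le h_2$, and $a_n=h_1+o(1)$. On $Z:=\{\frac14\le x_1\le\frac34\}$, the $a_n$ are bounded away from zero, uniformly in $n\geq1$. If the right side is active, then
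\begin{equation}\label{right}
0\le h_2-v_n\le\tfrac14(1-x_1)+o(1).
\end{equation}
If both sides are active, then $v_n=h_2+o(1)$.
\end{lemma}

\begin{proof}
Start the chain in $I_n=x$. Its position and its matrix component are martingales. Adding the covariances of the increments, we see that $w_n(x)=s_nE[w(I_0)]$ is the covariance matrix of $I_0$. Hence
\begin{equation}\label{hI}
h_1-a_n=E[h_1(I_0)],\qquad h_2-v_n=E[h_2(I_0)].
\end{equation}
Also, $|b_n|=|E[(I_0^1-x_1)I_0^2]|\le E[(I^1_0-x_1)^+]\le h_1$ as in (\ref{plus}).

If $f\in\Ci(Q)$ vanishes wherever $w$ does, then $|f|\le\eps+C_\eps\,{\rm tr}\,w$ for every $\eps>0$. Since $E[{\rm tr}\,w(I_0)]\le1/s_n$, it follows that $E[f(I_0)]=o(1)$. This applies to $f=h_1$, to $f(y)=y_1h(y_2)$ if the right side is active, and to $f=h_2$ if both sides are. As $h(y_2)\le y_1h(y_2)+\frac14(1-y_1)$, the limit statements follow. Finally, $h_1\le\frac18+Cw_{11}$ gives $h_1-a_n\le\frac18+Ca_n/s_1$, and $h_1\geq\frac3{16}$ on $Z$.
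\end{proof}

For $1\le m<n$, a starting point $I_n=x$, and functions $u_k$ on $\Ei_k$, define
\[
G(u):=\sum_{k=m}^{n-1}\ga_kE[u_k(I_k)].
\]
For $0<\de\le\frac14$, let $\Delta_\de:=\{y:y_1\le\de\text{ or }y_1\geq1-\de\}$.

\begin{lemma}\label{occ}{\bf(Occupation of the boundary layer)}
If $u$ is one of $a,b,v$, then $G(u)=(1-s_m/s_n)u_n(x)$. Moreover, $E[h_1(I_m)]=h_1(x)-G(a)$, and
\begin{equation}\label{layer}
G(a1_{\Delta_\de})\le18\sqrt\de\,h_1(x),\qquad G\big((a+|b|)1_{\Delta_\de}\big)\le C\de^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds since $E[w_k(I_k)]=(s_k/s_n)w_n(x)$ and $\ga_ks_k=s_{k+1}-s_k$. The second holds since $G(a)$ is the variance of $I_m^1$.

Let $f(t):=(t+\de)^{3/2}$. For $t,u\in[0,1]$, with $\xi:=\sqrt{t+\de}$ and $\eta:=\sqrt{u+\de}$,
\begin{align*}
(u-t)(f'(u)-f'(t))&=\tfrac32(\eta-\xi)^2(\eta+\xi)\\
&\le3(\eta-\xi)^2(\eta+\tfrac12\xi)=3\big(f(u)-f(t)-f'(t)(u-t)\big).
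\end{align*}
So by (\ref{resc}), each step satisfies $\ga_kE_x[a_kf''(y_1)]\le3(E_x[f(y_1)]-f(x_1))$. Summing and using convexity, we get
\[
G(af'')\le3\big((1-x_1)f(0)+x_1f(1)-f(x_1)\big)\le3h(x_1)\int_0^1f''\le\tfrac92h(x_1).
\]
Since $f''\ge\frac34(2\de)^{-1/2}$ on $[0,\de]$, this gives $G(a1_{\{y_1\le\de\}})\le9\sqrt\de\,h(x_1)$. The other side is symmetric. Finally, $b^2\le av$ implies $G(|b|1_{\Delta_\de})^2\le G(a1_{\Delta_\de})G(v)$, and $G(v)\leq\frac14$.
\end{proof}

\subsection{Consequences of regularity}

Conditions (A) and (B) enter only through the next lemma.

\begin{lemma}\label{cone}{\bf(Bounds along the orbit)} Let $w$ be regular.

\noindent{\bf(a)} For each $\eta>0$ there is an $\eps>0$ such that $v_n-2\sigma b_n+\sigma^2a_n\geq\eps a_n$ for all $|\sigma|\geq\eta$ and $n\geq1$.

\noindent{\bf(b)} If the left side is inert, there is an $R<\infty$ such that $v_n\le Ra_n$ on $\{x_1\le\frac34\}$ for all $n\geq1$. The symmetric statement holds for the right side.
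\end{lemma}

\begin{proof}
Consider first the step from level $1$ to level $0$ under (B). Here
\[
h(x_1)=E_x[h_1]+c_0^{-1}E_x[w_{11}]\le(\alpha^{-1}+c_0^{-1})E_x[w_{11}],
\]
so (\ref{dens}) gives
\begin{equation}\label{first}
E_x[w_{11}g(y_1)]\le C\,E_x[w_{11}]\int_0^1g\qquad(g\geq0).
\end{equation}

(a) Put $q_\sigma:=w_{22}-2\sigma w_{12}+\sigma^2w_{11}\geq0$. The claimed inequality is linear in the matrix, so it passes from each level to the next. Under (A) it holds at level $0$, since $q_\sigma\geq(1-\rho)\sigma^2w_{11}$. Under (B), use (\ref{first}) to choose $\de$ with $E_x[w_{11}1_{\Delta_\de}]\le\frac12E_x[w_{11}]$ for all $x$. The function $q_\sigma(y)/\sigma^2$ is continuous and positive in $(y,1/\sigma)$ on the compact set where $\de\le y_1\le1-\de$ and $|1/\sigma|\le1/\eta$. Hence $q_\sigma\geq2\eps w_{11}$ off $\Delta_\de$ for some $\eps>0$. Thus $E_x[q_\sigma]\geq\eps E_x[w_{11}]$, which is the claim at level $1$.

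(b) By Lemma~\ref{cov} the claim holds on $Z$ for large $R$, so let $x_1\le\frac14$. We have $E_x[w_{22}1_{\{y_1\le1/2\}}]\le CE_x[w_{11}]$, directly under (A) and by (\ref{first}) under (B). By Chebyshev's inequality, $P_x[y_1>\frac12]\le16E_x[w_{11}]/c_0$. This settles $n=1$.

Now consider the step from level $n+1$ to level $n\geq1$, and put $c:=1/\ga_n$. Fix a smooth $\zeta:[0,1]\to[0,1]$ that is $0$ on $[0,\frac12]$ and $1$ on $[\frac34,1]$. The entries of $w_n$ are bounded by $\frac14$, so (\ref{resc}) with $f(y)=\zeta(y_1)(y_2-x_2)^2$ yields
\[
E_x[v_n\zeta(y_1)]\le Cc\,P_x[y_1\geq\tfrac12]+C\,P_x[Z].
\]
The equality in (\ref{dens}) with $g=1_{[1/4,1/2]}$ gives $\frac c{16}P_x[y_1\ge\frac12]\le E_x[a_ng(y_1)]\le P_x[Z]$. Therefore
\[
E_x[v_n]\le E_x[v_n1_{\{y_1<1/4\}}]+C_0P_x[Z],
\]
with an absolute constant $C_0$. Choose $R$ so large that also $Ra_n\geq C_0$ on $Z$ for all $n$. Then the claim at level $n$ implies $E_x[v_n]\le RE_x[a_n]$, which is the claim at level $n+1$.
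\end{proof}

\section{A strong maximum principle}\label{hopfsec}

\begin{proof}[Proof of Proposition~\ref{hopf}]
Let $u_n$ be $b_n$ or $-b_n$, or, for type $(0,0)$, let it be $v_n$. By Lemmas~\ref{cov} and \ref{cone}(b), $|u_n|\le C(a_n+|b_n|)\le Ch_1$. Let $\beta\geq0$ be the smallest number such that $u_n\le\beta h_1+o(1)$. We assume that $\beta>0$ and derive a contradiction. Put $d_n:=\beta a_n-u_n$, so that $d_n\geq-o(1)$.

Define the barrier
\[
f:=e^{K\xi}-1,\qquad\xi(z):=h(z_1)(1+z_2),
\]
where $K\geq1$ will be chosen below. Then $h_1\le f\le Ch_1$, and $\nabla\xi$ vanishes nowhere on $Q$. Since $|\xi_{11}|\le4$, $|\xi_{12}|\le1$, and $\xi_{22}=0$, we have for all $y\in\Ei_k$ and $z\in Q$
\begin{equation}\label{bar}
w_k(y):\nabla^2f(z)\geq Ke^{K\xi(z)}\Big(K\,\nabla\xi(z)\cdot w_k(y)\nabla\xi(z)-4a_k(y)-2|b_k(y)|\Big).
\end{equation}

Fix $\de$ and let $y\notin\Delta_\de$. For large $k$ we have $a_k\geq h_1/2\geq\de/4$ at all such $y$. Hence $\sigma:=b_k/a_k$ satisfies $|\sigma|\le2$, and $d_k\geq-o(1)a_k$.

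Suppose that $u_k>\beta a_k/2$ at $y$. We claim that $v_k-\sigma^2a_k\geq\eps a_k$ there, with $\eps>0$ independent of $k$, $y$, and $\de$. If $u=\pm b$, then $|\sigma|>\beta/2$ and Lemma~\ref{cone}(a) applies. If $u=v$, that lemma applies when $|\sigma|\geq\sqrt\beta/2$, and otherwise $v_k-\sigma^2a_k\geq\beta a_k/4$. This proves the claim. Consequently, for some $\eps'>0$ depending only on $\eps$,
\[
\lambda\cdot w_k\lambda\geq a_k\big((\lambda_1+\sigma\lambda_2)^2+\eps\lambda_2^2\big)\geq\eps'a_k|\lambda|^2\qquad(\lambda\in\mathbb R^2).
\]
We can therefore fix $K$, independently of $\de$, so that (\ref{bar}) is nonnegative at all such $y$.

If instead $u_k\le\beta a_k/2$ at $y$, then $a_k\le2d_k/\beta$, and (\ref{bar}) is at least $-Cd_k$. Altogether, for large $k$ and all $y\in\Ei_k$ and $z\in Q$,
\[
w_k(y):\nabla^2f(z)\geq-C\big(d_k^+1_{\Delta_\de^c}+(a_k+|b_k|)1_{\Delta_\de}\big)(y).
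\]
Since $|d_k|\le C(a_k+|b_k|)$, we also have
\[
d_k^+1_{\Delta^c_\de}\le d_k+o(1)a_k+C(a_k+|b_k|)1_{\Delta_\de}.
\]

Choose $m=m(n)\to\infty$ with $s_m/s_n\to0$. By Lemma~\ref{occ}, $E[f(I_m)]\le CE[h_1(I_m)]=o(1)$ and $G(d)=d_n(x)+o(1)$. Summing (\ref{ito}) over the steps from $n$ to $m$ and using (\ref{layer}), we obtain
\[
h_1(x)\le f(x)\le C_1d_n(x)+C\de^{1/4}+o(1),
\]
where $C_1>0$ does not depend on $\de$. As $\de$ is arbitrary, $d_n\geq h_1/C_1-o(1)$. So $u_n\le(\beta-1/C_1)h_1+o(1)$, contrary to the choice of $\beta$.
\end{proof}

\section{The catalytic class}\label{catsec}

Throughout this section $c:=1/\ga$.

\subsection{Uniform smoothness}

The next proof extends the first moment estimates of \cite[Section~7.2]{FS} to second moments.

\begin{proof}[Proof of Proposition~\ref{smooth}]
Call $p$ \emph{good} if $1-p(x)=E[(1-x)^N]$ for a random integer $N\geq1$ with $E[N]\le12$ and $E[N(N-1)]\le2000$. These two moments equal $\|p'\|$ and $\|p''\|$. So a good function lies in $\Pc_{2000}$, and $1-p(x)\geq(1-x)^{12}$ by Jensen's inequality. As $p_1$ is good, it suffices to show that $\Ui_\ga$ preserves goodness.

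Consider the following system of lineages. At each time $\sigma_i<T$ from Theorem~\ref{FSthm}(c) a batch arrives, whose size is an independent copy of $N$. Each pair of lineages coalesces at rate $2$, and each lineage emigrates at rate $c$. Let $X_t$ be the number present at time $t$, and let $N'\geq1$ be the total number of emigrants. Theorem~\ref{FSthm}(c) and the Wright-Fisher moment duality at several times \cite[Lemma~7.6]{FS} give
\[
1-\Ui_\ga p(x)=E[(1-x)^{N'}].
\]
The number $H$ of batches is geometric, with $E[H]=1+\ga$ and $E[H(H-1)]=2\ga(1+\ga)$.

Forbidding coalescence between given groups of lineages increases $N'$ stochastically. Indeed, at equal population size the modified system has the smaller coalescence rate. The two systems can therefore be coupled so that the modified one is always at least as large, and has an emigration whenever the original one does.

\emph{The case $\ga\le1$.} Forbid coalescence between batches. When a batch has $i+1$ lineages, its next event is an emigration with probability $1/(1+i\ga)$. So the batch produces $\tilde N=\sum_{i<N}B_i$ emigrants, where the $B_i$ $(i\geq0)$ are independent Bernoulli variables with these parameters. Bounding the terms that involve an index $i\ge2$ by $1/(1+2\ga)$, we find
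\[
E[\tilde N]\le1+\frac1{1+\ga}+\frac{10}{1+2\ga},\qquad E[\tilde N(\tilde N-1)]\le\frac2{1+\ga}+\frac{1998}{1+2\ga}.
\]
It follows that
\begin{align*}
E[N']&\le12+\ga-\frac{10\ga}{1+2\ga}\le12,\\
E[N'(N'-1)]&\le2000-\frac{1998\ga}{1+2\ga}+2\ga(1+\ga)12^2\le2000.
\end{align*}

\emph{The case $\ga\geq1$.} The expected number of coalescences is $E\int_0^\infty X_t(X_t-1)\di t$. It is at most the expected number of arriving lineages, so
\begin{equation}\label{coal}
c\,E\int_0^\infty X_t(X_t-1)\di t\le12c(1+\ga)\le24.
\end{equation}
Hence the expected number of emigrations from states $X_t\geq5$ is at most $6$. From states $X_t\le4$ there are on average at most $4cE[T]=2$ emigrations before time $T$, and there are at most $4$ after it. Thus $E[N']\le12$.

After an emigration from state $j$, the expected number of later emigrants is at most $j-1+12$. To see this, forbid coalescence between present and future lineages, and note that the future batches, if there are any, form a copy of the whole system. By (\ref{coal}),
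\[
E[N'(N'-1)]\le2E\int_0^\infty cX_t(X_t-1+12)\di t\le48+24E[N']\le336.\qedhere
\]
\end{proof}

\subsection{A resolvent equation}

Fix $x\in[0,1]$, and write $A:=c(x-y)\partial_y+h(y)\partial^2_y$, $\pi:=\pi^\ga_x$, and $\tau:=\ga/(1+\ga)=1/(1+c)$.

\begin{lemma}\label{res}{\bf(Test functions)}
For $p\in\Pc_L$ there are $\phi,\psi,\chi\in\Ci^2[0,1]$ such that
\begin{equation}\label{three}
A\phi=2(c+p)\phi-2c,\qquad A\psi=c\psi-2p\phi,\qquad A\chi=2c(1-\langle\pi,\phi\rangle)-2p\phi.
\end{equation}
One has $0\le\phi\le1$ and $\|\psi\|\le2$. The first and second derivatives of all three functions are bounded by $C\tau$, where $C$ depends only on $L$. With $\theta:=(1+c)\phi-c$,
\begin{equation}\label{theta}
0\le\theta(y)\le1-\tfrac23y,\qquad\Ui_\ga p(x)=(1+c)(1-\langle\pi,\phi\rangle).
\end{equation}
\end{lemma}

\begin{proof}
On polynomials, $A$ is triangular with eigenvalues $-j(c+j-1)$, $j\geq0$. So for a polynomial $g$ and $\lambda>0$, the equation $(\lambda-A)u=g$ has a polynomial solution $u=R_\lambda g$. Likewise, let $u=R_0g$ solve $-Au=g-\langle\pi,g\rangle$ with $u(0)=0$. Differentiation gives
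\[
(\lambda+c-A-h'\partial_y)u'=g',\qquad(\lambda+2c+2-A-2h'\partial_y)u''=g''.
\]
No drift here points outward at $0$ or $1$, so the maximum principle yields
\begin{equation}\label{Rb}
\lambda\|u\|\le\|g\|,\qquad(\lambda+c)\|u'\|\le\|g'\|,\qquad(\lambda+2c+2)\|u''\|\le\|g''\|.
\end{equation}
Polynomials are dense in $\Ci^2[0,1]$, so each $R_\lambda$ $(\lambda\geq0)$ extends to this space with the same bounds.

The first equation in (\ref{three}) follows from $\phi=R_{2c+2}(2c+2(1-p)\phi)$. By (\ref{Rb}), the effect of the map $u\mapsto2R_{2c+2}((1-p)u)$ on $(\|u\|,\|u'\|,\|u''\|)$ is dominated by a triangular matrix with diagonal entries $\tau<1$. So the Neumann series converges in $\Ci^2[0,1]$ to a solution $\phi$. By the Feynman-Kac formula, $\phi(y)=E^y[\exp(-2\int_0^Tp(\mathbf y_t)\di t)]$. With (\ref{Udef}) and stationarity, this gives $0\le\phi\le1$ and the formula for $\Ui_\ga p$.

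Let $B:=2c+2p-A$. Then $B\theta=2c(1-p)\geq0$ and $B(1-\theta)=2(1+c)p$. Since $y\le p(y)$, we also have $By\le3cy+2py\le3(1+c)p$. The bounds on $\theta$ now follow from the maximum principle.

Applying (\ref{Rb}) to the equation for $\phi$, we get
\[
3c\|\phi'\|\le2L,\qquad(4c+2)\|\phi''\|\le4L\|\phi'\|+2L.
\]
The mean value theorem on intervals of length $1/(4L)$ shows that $\|\phi'\|\le4L+\|\phi''\|/(4L)$. Hence $(4c+1)\|\phi''\|\le16L^2+2L$, and then $\|\phi'\|\le C\min(1,1/c)$. So both derivatives are bounded by $C\tau$.

Finally, set $\psi:=cR_c(2-\phi)-\phi$ and $\chi:=-2cR_0\phi-\phi$. These solve (\ref{three}), and their bounds follow from (\ref{Rb}).
\end{proof}

\subsection{The limit $\ga\to\infty$}

For $\kappa\geq1$, put $\mu_\kappa(x):=\kappa x/(1+(\kappa-1)x)$. The closure $\overline\Pc_L$ of $\Pc_L$ in the supremum norm is compact. For $p\in\overline\Pc_L$, define
\[
\Lambda(p):=1+\inf\Big\{\int_0^1\Big(\frac{(\phi')^2}2+\frac{p\phi^2}h\Big):\ \phi\in\Ci^1[0,1],\ \phi(0)=1,\ \phi(1)=0\Big\}.
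\]

\begin{lemma}\label{large}{\bf(Large steps)}
The infimum is attained, and
\begin{equation}\label{Lip}
|\Lambda(p)-\Lambda(q)|\le\int_0^1|p(y)-q(y)|\,\frac{1-y}y\di y\qquad(p,q\in\overline\Pc_L).
\end{equation}
Moreover, $\sup_{p\in\Pc_L}\|\Ui_\ga p-\mu_{\Lambda(p)}\|\to0$ as $\ga\to\infty$.
\end{lemma}

\begin{proof}
Take any sequence along which $\ga\to\infty$, $x\to x_0$, and $\Pc_L\ni p\to q$. By Lemma~\ref{res}, the corresponding functions $\phi$ converge in $\Ci^1[0,1]$ along a subsequence, to $\Phi\geq0$, say. Pass to the limit in the first equation of (\ref{three}) on $(0,1)$, at $y=1$, and, after dividing by $c$, at $y=0$. This gives
\begin{equation}\label{Phi}
h\Phi''=2q\Phi\ \text{ on }(0,1),\qquad\Phi(1)=0,\qquad x_0\Phi'(0)=2\Phi(0)-2.
\end{equation}
So $\Phi$ is convex with bounded second derivative, and $0\le\Phi(y)\le\Phi(0)(1-y)$. The last equation in (\ref{Phi}) excludes $\Phi\equiv0$.

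The function $\Phi/\Phi(0)$ solves the Euler-Lagrange equation of the convex functional defining $\Lambda(q)$, so it is a minimizer. Thus every $q\in\overline\Pc_L$ has a minimizer lying between $0$ and $1-y$, which implies (\ref{Lip}). By dominated convergence, $\Lambda$ is continuous on $\overline\Pc_L$.

Integration by parts gives $\Lambda(q)=1-\frac12\Phi'(0)/\Phi(0)$. By (\ref{Phi}), therefore, $\Phi(0)=(1+(\Lambda(q)-1)x_0)^{-1}$. Since $\pi^\ga_x\Rightarrow(1-x_0)\de_0+x_0\de_1$, formula (\ref{theta}) shows that
\[
\Ui_\ga p(x)\longrightarrow1-(1-x_0)\Phi(0)=\mu_{\Lambda(q)}(x_0)
\]
along the subsequence. The uniform statement follows by compactness.
\end{proof}

\section{Comparison with the catalytic orbit}\label{compsec}

Let $w$ be regular of type $(0,1)$, and put $e_n:=v_n-p_n(x_1)h_2$ and $\tau_n:=\ga_n/(1+\ga_n)$. On $\{x_1\le\frac34\}$ we have $|e_n|\le Cx_1$, by Lemma~\ref{cone}(b) and Proposition~\ref{smooth}. By (\ref{right}) and $x_1\le p_n(x_1)\le1$, we also have $|e_n|\le\frac14(1-x_1)+o(1)$. So there is a smallest $\beta\in[0,\infty)$ such that
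\begin{equation}\label{beta}
|e_n|\le\beta h_1+o(1).
\end{equation}

\begin{lemma}\label{err}{\bf(Propagation of the error)}
For fixed $0<\de\le\frac14$, as $k\to\infty$,
\[
|e_{k+1}(x)|\le E_x\big[|e_k|+\ga_kr_k\big]+C\tau_k(\de+o(1)),
\]
where
\[
r_k(y):=\big(\beta(1-\tfrac23y_1)+o(1)\big)a_k+C(a_k+|b_k|)1_{\Delta_\de}+C\de v_k.
\]
\end{lemma}

\begin{proof}
Drop the index $k$ from $\ga_k,\tau_k,p_k$, and put $c:=1/\ga$. Take $\phi,\psi,\chi,\theta$ from Lemma~\ref{res}, with attraction point $x_1$. With $z:=y_2-x_2$, let
\[
f(y):=\phi(y_1)z^2+\psi(y_1)(1-2x_2)z+\chi(y_1)h(x_2).
\]
Since $h(y_2)=h(x_2)+(1-2x_2)z-z^2$, the equations (\ref{three}) give the Poisson equation
\begin{equation}\label{pois}
c(x-y)\cdot\nabla f+w^{1,p}:\nabla^2f=2c\big((1-\langle\pi,\phi\rangle)h(x_2)-z^2\big).
\end{equation}
Take expectations and multiply by $\frac12(1+\ga)$. Using (\ref{resc}), (\ref{theta}), and $v_{k+1}(x)=(1+c)E_x[z^2]$, we obtain the exact identity
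\[
e_{k+1}(x)=\tfrac12(1+\ga)E_x\big[(w_k-w^{1,p}):\nabla^2f\big].
\]
Let $S(y)$ be the symmetric matrix with $S_{1j}:=\partial_1\partial_jf/(2\tau)$ and $S_{22}:=\theta(y_1)$. By Lemma~\ref{res}, $S$, $\nabla f$, and $\theta'$ are bounded by $C$. Since $\frac12(1+\ga)\partial_2^2f=1+\ga\theta$, the identity becomes
\[
e_{k+1}(x)=E_x[e_k+D],\qquad D:=\ga\,(w_k-w^{1,p}):S.
\]
It suffices to show that $|D|\le\ga r_k+C\tau(\de+o(1))$.

Off $\Delta_\de$ we use $a_k=h_1+o(1)$, Proposition~\ref{hopf}, and (\ref{beta}). As $h_1\geq\de/2$ there, we get
\[
|D|\le\ga(\theta|e_k|+o(1))\le\ga(\beta\theta+o(1))a_k,
\]
and (\ref{theta}) gives the required bound.

To treat $\Delta_\de$, put $J:=\ga\,w^{1,p}:S$. We claim that
\begin{equation}\label{J}
|J|\le C\tau,\qquad|J(y)-J(j,y_2)|\le C\tau|y_1-j|\quad(j=0,1).
\end{equation}
For $\ga\le1$ this follows from $J=\ga(h_1S_{11}+p\theta h_2)$ and $\ga\le2\tau$. For $\ga\geq1$ we have $\tau\geq\frac12$, and by (\ref{pois}),
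\[
J=\tfrac12(1+c)\big((y-x)\cdot\nabla f-2z^2+2(1-\langle\pi,\phi\rangle)h(x_2)\big)-p(y_1)h(y_2).
\]
This function and its gradient are bounded by $C$, which proves (\ref{J}). Note that $J(0,y_2)=0$ and $J(1,y_2)=\ga\theta(1)h(y_2)$. In particular, $\ga\theta(1)\le C\tau$.

If $y_1\le\de$, then $v_k\le Ra_k$ by Lemma~\ref{cone}(b), so $|D|\le C\ga(a_k+|b_k|)+C\tau\de$. If $y_1\geq1-\de$, then
\[
|D|\le C\ga(a_k+|b_k|)+\ga v_k|\theta(y_1)-\theta(1)|+\ga\theta(1)|v_k-h_2|+C\tau\de.
\]
The second term is at most $C\ga\de v_k$. By (\ref{right}), the third is at most $C\tau(\de+o(1))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{comp}]
For large $n$, let $m=m(n)$ be the largest index with $s_m\le s_n/2$. Then $m\to\infty$. Since $\tau_k\le\min(1,\log(1+\ga_k))$,
\[
\sum_{k=m}^{n-1}\tau_k\le1+\log(s_n/s_{m+1})\le1+\log2.
\]
Iterating Lemma~\ref{err} from level $n$ to level $m$, and using (\ref{beta}) and Lemma~\ref{occ}, we find
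\begin{align*}
|e_n(x)|&\le\beta E[h_1(I_m)]+\beta G\big((1-\tfrac23y_1)a\big)+C\de^{1/4}+o(1)\\
&=\beta h_1(x)-\tfrac23\beta\,G(y_1a)+C\de^{1/4}+o(1).
\end{align*}
Let $\de_0:=72^{-2}$. By Lemma~\ref{occ},
\[
G(y_1a)\geq\de_0\big(G(a)-G(a1_{\Delta_{\de_0}})\big)\geq\de_0\big(\tfrac12a_n(x)-\tfrac14h_1(x)\big)=\tfrac14\de_0h_1(x)-o(1).
\]
As $\de$ is arbitrary, $|e_n|\le\beta(1-\de_0/6)h_1+o(1)$. The minimality of $\beta$ forces $\beta=0$.
\end{proof}

\section{Proof of the main results}\label{final}

\subsection{Universality}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Lemma~\ref{cov} treats $a_n$, and Proposition~\ref{hopf} treats $b_n$. For $v_n$, use Lemma~\ref{cov} for type $(1,1)$, Proposition~\ref{hopf} for type $(0,0)$, and Proposition~\ref{comp} for type $(0,1)$. Type $(1,0)$ follows by reflection.

(b) For $\ga^*<\infty$, convergence of $p_n$ follows from Theorem~\ref{FSthm}(b). The function $p(x)=9x/(2+x)^2$ satisfies
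\[
1-p(x)=\frac{(1-x)(4-x)}{(2+x)^2},\qquad p''(x)=-\frac{18(4-x)}{(2+x)^4}.
\]
So $\frac12hp''+p(1-p)=0$, and $p=p^*_0$ by uniqueness.

For $\kappa,\kappa'\geq1$ we have $|\mu_\kappa-\mu_{\kappa'}|\le|\kappa-\kappa'|h$, and both functions lie in $\Pc_L$ for some $L$. By (\ref{Lip}), $\kappa\mapsto\Lambda(\mu_\kappa)$ is a contraction of $[1,\infty)$ with constant $\int_0^1(1-y)^2\di y=\frac13$. Its fixed point $\kappa^*$ is the unique solution of (\ref{kappa}). Lemma~\ref{large} gives $\Ui_\ga\mu_{\kappa^*}\to\mu_{\kappa^*}$.

Now let $\ga_n\to\infty$ and put $\kappa_n:=\Lambda(p_n)$. By Proposition~\ref{smooth} and Lemma~\ref{large}, the $\kappa_n$ are bounded and $\|p_{n+1}-\mu_{\kappa_n}\|\to0$. By (\ref{Lip}) and dominated convergence, $\kappa_{n+1}=\Lambda(\mu_{\kappa_n})+o(1)$. Hence $|\kappa_{n+1}-\kappa^*|\le\frac13|\kappa_n-\kappa^*|+o(1)$. So $\kappa_n\to\kappa^*$ and $p_n\to\mu_{\kappa^*}$.

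(c) Every positive sequence $(\ga_n)$ arises from some migration constants. Given numbers $\ga^{(j)}\in(0,\infty)$, construct $(\ga_n)$ in stages. In stage $j$, keep $\ga_n=\ga^{(j)}$ until $s_n$ has doubled and $\|p_n-p^*_{\ga^{(j)}}\|<1/j$. By (b), each stage ends.

If $\ga^{(j)}\to\ga^*\in[0,\infty]$, then $p_n\to p^*_{\ga^*}$ by (b), so $p^*_{\ga^{(j)}}\to p^*_{\ga^*}$. This proves continuity. The explicit formulas show that $p^*_0\ne p^*_\infty$. So if $(\ga^{(j)})$ accumulates at both $0$ and $\infty$, then $p_n$ has no limit.

Finally, suppose that $w\in\Wcat^{0,1}$ spans a fixed shape. By (a) and (b), both $w^{1,p^*_0}$ and $w^{1,p^*_\infty}$ are multiples of $w$. They have the same nonzero upper left entry, so they are equal, a contradiction.
\end{proof}

\subsection{Limits of universality}

Put $s_0:=0$, $\bar\ga_k:=1/((1+s_k)c_k)$, and $\Ui^{(n)}:=\Ui_{\bar\ga_{n-1}}\cdots\Ui_{\bar\ga_0}$. Then $\prod_{k<n}(1+\bar\ga_k)=1+s_n$. By (\ref{FU}), (\ref{Uelem}), and the scaling relation $F_{\lambda c}(\lambda w)=\lambda F_cw$,
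\begin{equation}\label{iter}
(1+s_n)F^{(n)}w^{1,p}=w^{1,\Ui^{(n)}p},\qquad\Ui^{(n)}\eps=\frac{(1+s_n)\eps}{1+s_n\eps}.
\end{equation}
Write $g_K(x):=\min(1,Kx)$ for $K\geq1$.

\begin{proof}[Proof of Theorem~\ref{fail}(a)]
For $j\geq1$, consider the sets
\begin{align*}
O_j&:=\{p\in\mathcal X:\|\Ui^{(n)}p-p_n\|<1/j\text{ for some }n\geq j\},\\
O'_j&:=\{p\in\mathcal X:\Ui^{(n)}p>1-1/j\text{ on }[1/j,1]\text{ for some }n\geq j\}.
\end{align*}
They are open by Theorem~\ref{FSthm}(a). By Theorem~\ref{main}(a), $O_j$ contains all Lipschitz functions in $\mathcal X$, so it is dense.

Let $p\in\mathcal X$ and $0<\eps<1$. Choose $n\geq j$ with $\Ui^{(n)}\eps>1-1/j$. For $x>0$ the law $\pi^\ga_x$ has no atom at $0$. So subadditivity and (\ref{Uelem}) show, by induction on the number of steps, that $\Ui^{(n)}(\eps g_K)\uparrow\Ui^{(n)}\eps$ on $(0,1]$ as $K\uparrow\infty$. By Dini's theorem the convergence is uniform on $[1/j,1]$. Hence $p\vee\eps g_K\in O'_j$ for large $K$. This function is within $\eps$ of $p$, so $O_j'$ is dense.

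By Baire's theorem, $\bigcap_j(O_j\cap O'_j)$ is a dense $G_\de$ set. For $p$ in this set and $0<x<1$, Proposition~\ref{smooth} gives
\[
\liminf_n\Ui^{(n)}p(x)\le1-(1-x)^{12}<1=\limsup_n\Ui^{(n)}p(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}(b)]
Here $\bar\ga_k\to\ga^*$. Below, $\ga=1/c$ ranges over a compact subset of $(0,\infty)$ that contains all $\bar\ga_k$.

\emph{Sufficiency.} We have $g_K(y)\le y+h(y)\min(K,1/y)$. So (\ref{dens}) gives $\langle\pi^\ga_x,g_K\rangle\le x+cx(1+\log K)$. By (\ref{Uelem}), there is a $C_2\geq1$ such that
\[
\Ui_\ga g_K\le g_{C_2(1+\log K)}\qquad(K\geq1).
\]
Choose $K_0\geq1$ with $C_2(2+\log K_0)\le K_0$. If $K\le K_0/t_{i+1}$, then $C_2(1+\log K)\le K_0/t_i$. Hence $\Ui^{(j)}g_{1/t_j}\le g_{K_0}$ for all $j$. Since $p\le p(t_j)+g_{1/t_j}$, taking $j=n-\ell$ gives
\[
\Ui^{(n)}p\le(1+s_n)p(t_{n-\ell})+\Ui_{\bar\ga_{n-1}}\cdots\Ui_{\bar\ga_{n-\ell}}g_{K_0}.
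\]
Suppose that $s_np(t_n)\to0$. For fixed $\ell$ the ratio $s_n/s_{n-\ell}$ is bounded, so the right-hand side tends uniformly to $(\Ui_{\ga^*})^\ell g_{K_0}$. By Theorem~\ref{FSthm}(b), this tends uniformly to $p^*_{\ga^*}$ as $\ell\to\infty$. The same theorem gives the matching lower bound, because $p$ dominates a nonnegative Lipschitz function that is positive at $1$.

\emph{Necessity.} For $0<x\le1$,
\[
\int\pi^\ga_x(\mathrm dy)\,y^{-cx/2}=\frac{\Gamma(cx/2)\Gamma(c)}{\Gamma(cx)\Gamma(c-cx/2)}\le C.
\]
By Markov's inequality, $\pi^\ga_x[0,\sqrt{t_{j+1}})\le C\exp(-c/(4\sqrt{t_j}))$ whenever $x\geq\sqrt{t_j}$. Let $Y$ be the result of applying the kernels $\pi^{\bar\ga_{n-1}},\dots,\pi^{\bar\ga_0}$ in turn, starting from $\sqrt{t_\ell}$. Summing the last bound over $j\geq\ell$ shows that $P[Y<t_{n+\ell}]\le\frac14$ for all $n$, once $\ell$ is large.

Suppose that $0<\lambda\le\min(1,s_np(t_{n+\ell}))$, and put $\eps:=\lambda/s_n$. Then $\eps\le p+\eps1_{[0,t_{n+\ell})}$. Subadditivity, (\ref{Uelem}), and (\ref{iter}) give
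\[
\Ui^{(n)}p(\sqrt{t_\ell})\geq(1+s_n)\eps\Big(\frac1{1+\lambda}-P[Y<t_{n+\ell}]\Big)\geq\frac\lambda4.
\]
If $\limsup_ns_np(t_n)>\lambda_0$ for some $\lambda_0\in(0,1]$, then for each $\ell$ we may take $\lambda=\lambda_0(2+\ga^*)^{-\ell}$ for infinitely many $n$. On the other hand, $p^*_{\ga^*}(\sqrt{t_\ell})\le12\sqrt{t_\ell}$ by Proposition~\ref{smooth}. For large $\ell$ this is smaller than $\lambda/4$. So $\Ui^{(n)}p$ does not converge to $p^*_{\ga^*}$ at the point $\sqrt{t_\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}(c)]
Suppose that $M_{11}\le q$ on $\Ei_k\cap\{y_1\le u\}$, and let $x_1<u\le1$. Then
\[
(u-x_1)(y_1-x_1)^2\le(y_1-x_1)(y_1\wedge u-x_1).
\]
So the equality in (\ref{dens}), applied to $1_{[0,u]}$, shows that $M_{11}\le q/(u-x_1)$ for all $(x,M)\in\Ei_{k+1}$.

For large $n$, put $\eps:=s_n^{-1/2}$ and $q_n:=\max_{[0,2\eps]}g$. Start with $u=2\eps$ and lower $u$ by $\eps/n$ at each level. We find that $M_{11}\le q_n(n/\eps)^n$ on $\Ei_k\cap\{y_1\le\eps\}$ for all $k\le n$. The convex function $f(t):=((\eps-t)^+)^3$ then satisfies, in the step from level $k+1$ to level $k<n$,
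\[
E_x[f(y_1)]-f(x_1)\le E_x[(y_1-x_1)f'(y_1)]=c_k^{-1}E_x[M_{11}f''(y_1)]\le6c_k^{-1}q_n(n/\eps)^n.
\]
For the chain started in $I_n=x$ with $x_1\geq\eps$, it follows that
\[
P[I_0^1\le\eps/2]\le48\,\eps^{-3}s_nq_n(n/\eps)^n.
\]
Choose $g$ so flat at $0$ that the right-hand side tends to zero. By (\ref{hI}), for each $x$ with $x_1>0$,
\[
h_2-v_n=E[h_2(I_0)]\le P[I^1_0\le\eps/2]+\frac2\eps E[w_{22}(I_0)]\le o(1)+\frac1{2\eps s_n}\longrightarrow0.
\]
As $p_n(x_1)\le1-(1-x_1)^{12}$, formula (\ref{univ}) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}(d)]
The diagonal cuts $Q$ into two triangles. On each of them, $w$ is the three-type Wright-Fisher matrix in affine coordinates, and $w(y)+yy^{\mathsf T}$ is affine in $y$. For $x$ in one of the triangles, $A^{c,\lambda w}_x$ has an invariant (Dirichlet) law on that triangle. Under this law,
\[
E[w]=w(x)-{\rm Cov}(y)=w(x)-\tfrac\lambda cE[w],
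\]
so $E[\lambda w]=(\frac1\lambda+\frac1c)^{-1}w(x)$. By induction, $\Ei_n$ contains the graph of $w/(1+s_n)$. Since $w_{12}\not\equiv0$, formula (\ref{univ}) fails.
\end{proof}

\begin{thebibliography}{DGHSS08}
\bibitem[BCGH95]{BCGH} J.-B. Baillon, Ph. Cl\'ement, A. Greven, and F. den Hollander. On the attracting orbit of a non-linear transformation arising from renormalization of hierarchically interacting diffusions. I. The compact case. \emph{Canad. J. Math.} 47 (1995), 3--27.
\bibitem[Bar90]{Bar} A.D. Barbour. Stein's method for diffusion approximations. \emph{Probab. Theory Related Fields} 84 (1990), 297--322.
\bibitem[DG93]{DG93} D.A. Dawson and A. Greven. Hierarchical models of interacting diffusions: multiple time scale phenomena, phase transition and pattern of cluster-formation. \emph{Probab. Theory Related Fields} 96 (1993), 435--473.
\bibitem[DGHSS08]{DGHSS} D.A. Dawson, A. Greven, F. den Hollander, R. Sun, and J.M. Swart. The renormalization transformation for two-type branching models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44 (2008), 1038--1077.
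\bibitem[DGV95]{DGV} D.A. Dawson, A. Greven, and J. Vaillancourt. Equilibria and quasi-equilibria for infinite collections of interacting Fleming-Viot processes. \emph{Trans. Amer. Math. Soc.} 347 (1995), 2277--2360.
\bibitem[FS06]{FS} K. Fleischmann and J.M. Swart. Renormalization analysis of catalytic Wright-Fisher diffusions. \emph{Electron. J. Probab.} 11 (2006), 585--654. Statement numbers refer to the preprint arXiv:math/0506311 of June 2005.
\bibitem[GKW01]{GKW} A. Greven, A. Klenke, and A. Wakolbinger. Interacting Fisher-Wright diffusions in a catalytic medium. \emph{Probab. Theory Related Fields} 120 (2001), 85--117.
\bibitem[GT83]{GT} D. Gilbarg and N.S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order.} 2nd ed., Springer, 1983.
\bibitem[HS98]{HS} F. den Hollander and J.M. Swart. Renormalization of hierarchically interacting isotropic diffusions. \emph{J. Stat. Phys.} 93 (1998), 243--291.
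\bibitem[Sto90]{Sto} R.H. Stockbridge. Time-average control of martingale problems: existence of a stationary solution. \emph{Ann. Probab.} 18 (1990), 190--205.
\end{thebibliography}
\end{document}
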